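\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\setm}{\setminus}
\newcommand{\subs}{\subset}
\newcommand{\hull}{\widehat}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cT}{\mathcal{T}}

\title{On resolvability of point-finite unions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Below, \emph{negligible} means either Lebesgue null or meager. A set of reals is
\emph{completely non-measurable} if both it and its complement meet every
non-negligible Borel set. We prove the following in ZFC.
\begin{enumerate}[(i)]
\item Every partition of $\mathbb R$ into null sets has a subfamily whose union has
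inner measure zero and full outer measure.
\item More generally, every point-finite cover of $\mathbb R$ by negligible sets splits
into infinitely many subfamilies with completely non-measurable unions.
\end{enumerate}
The first result removes the $\varepsilon$ from a theorem of Fremlin and Todor\v cevi\'c.
The second was previously obtained by Ra\l owski and \.Zeberski under the assumption that no
cardinal below $\mathfrak c$ is quasi-measurable. Both follow from a resolvability
theorem that holds for arbitrary sets of reals.
\end{abstract}

\maketitle

\section{Introduction}

Bernstein's classical recursion splits the real line into two sets of full outer measure.
In other words, the density topology is resolvable. The task becomes much harder if the two
halves have to respect a partition that is given in advance. Bukovsk\'y showed in \cite{Bu} that every
partition of $\mathbb R$ into negligible sets has a subfamily with non-measurable union, and in \cite{BCGR}
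this was extended to point-finite covers. Such a union, however, may well be measurable on a large
part of the line. This leads to the following questions, see \cite{FT} and \cite{CMRRZ}.

\begin{enumerate}[(Q1)]
\item Does every partition of $[0,1]$ into null sets have a subfamily whose union has inner measure $0$
and outer measure $1$?

\smallskip

\item Does every point-finite cover of $\mathbb R$ by negligible sets have a subfamily with completely
non-measurable union?
\end{enumerate}

Fremlin and Todor\v cevi\'c \cite{FT} obtained, for any $\varepsilon>0$, a union of inner measure at most
$\varepsilon$ and outer measure at least $1-\varepsilon$. \.Zeberski \cite{Z} and Ra\l owski and
\.Zeberski \cite{RZ} answered (Q2) affirmatively, for all ccc $\sigma$-ideals with a Borel base, provided that
there is no quasi-measurable cardinal below $\mathfrak c$. The category version of (Q1) can be derived
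from a theorem of Gitik and Shelah \cite{GS}. The closest ZFC result for measure is due to Kumar and
Shelah \cite{KS}: every partition of a set of reals into \emph{countable} pieces has a transversal of full
outer measure. To the best of our knowledge, (Q1) and (Q2) have remained open in ZFC.

We answer both questions affirmatively. In fact, for any point-finite family $\cA$ of negligible sets with
union $Y$ we find a partition $\cA=\bigcup\{\cA_j:j<\omega\}$ such that, for each $j$, the points that belong
\emph{only} to members of $\cA_j$ meet every non-negligible relatively Borel subset of $Y$.

Our plan is taken from the work of Juh\'asz, Soukup and Szentmikl\'ossy \cite{JSS} on irresolvable products.
It rests on two ideas. First, a failure of resolvability can be localized to a part on which the sets with
empty interior form a $\sigma$-ideal, and such an ideal behaves like a measure on a large cardinal.
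Second, a monotone resolution, that is, an increasing cover by sets with empty interior, assigns a rank to every point,
and comparing the ranks of two points produces a set that splits the product.
We apply these ideas, not the theorems of \cite{JSS} themselves. In Section 2 a counterexample is turned into
what we call an irresolvable system. We then show, by three comparisons of ranks, that no such system exists.
One comparison suffices for category, the other two are needed for measure and are
carried out in Section 3. The main theorem is deduced in Section 4.
Arguments adapted from \cite{GS}, \cite{FT} and \cite{CP} are pointed out where they occur.

\section{Irresolvable systems}

We treat measure and category simultaneously, unless stated otherwise. Lebesgue measure is denoted by $\mu$ and
outer measure by $\mu^*$. Every $S\subs[0,1]$ has a \emph{hull}, i.e.\ a Borel set $\hull S\supset S$ such
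that all Borel subsets of $\hull S\setm S$ are negligible. Modulo negligible sets, hulls are unique and
commute with countable unions.

We say that $S\subs Y$ is \emph{dense in $Y$} if it meets every non-negligible set of the form $E\cap Y$ with $E$ Borel.
This holds iff $\hull Y\setm\hull S$ is negligible, and in the case of measure iff $\mu^*(S)=\mu^*(Y)$.

All ideals are proper. An ideal is \emph{free} if it contains the singletons, and \emph{$\sigma$-saturated} if there is no
uncountable disjoint family of positive sets.

\begin{definition}
A \emph{system} is a triple $(Y,K,F)$ where $Y\subs[0,1]$, $|K|\le\mathfrak c$ and $F:Y\to[K]^{<\omega}$.
For $B\subs K$ and $k<\omega$ we put
$$U(B)=\{y\in Y:F(y)\cap B\ne\emptyset\},\qquad Y(B,k)=\{y\in Y:|F(y)\setm B|\le k\}.$$
The set $B$ is \emph{thin} if $Y\setm U(B)$ is dense in $Y$.
\end{definition}

One should think of $K$ as a point-finite family, of $F(y)$ as the collection of its members containing $y$,
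and of $U(B)$ as the union of the subfamily $B$. This section and the next are devoted to the following result.

\begin{theorem}\label{tm:key}
If $(Y,K,F)$ is a system and $\cJ$ is a free $\sigma$-ideal on $K$ then some thin set is $\cJ$-positive.
\end{theorem}

We begin by bringing a hypothetical counterexample into a normal form. It plays the role that the irresolvable
Baire subspace plays in \cite{JSS}.

\begin{definition}
A system $(Y,\kappa,F)$ together with an ideal $I$ on the regular uncountable cardinal $\kappa$ is called
\emph{irresolvable} if $I$ is free, $\kappa$-complete, normal and $\sigma$-saturated, moreover
\begin{enumerate}[(a)]
\item $U(B)$ is negligible for every $B\in I$;
\item every thin set belongs to $I$.
\end{enumerate}
\end{definition}

In such a system the sets $U(\alpha)$ for $\alpha<\kappa$ are negligible and increase to $U(\kappa)$.
They form the monotone resolution whose ranks we are going to compare.

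\begin{lemma}\label{lm:red}
If Theorem \ref{tm:key} fails then there is an irresolvable system.
\end{lemma}

\begin{proof}
Assume that all thin sets of $(Y,K,F)$ belong to $\cJ$. We first arrange (a).
The sets $Y(N,k)$ increase with $N$, and the Borel sets modulo the negligible ones satisfy the ccc.
So there is $N\in\cJ$ for which each hull $E_k$ of $Y(N,k)$ is largest possible, modulo negligible sets, among all choices of $N\in\cJ$.
Put $E_{-1}=\emptyset$ and
$$Y'=\bigcup\{Y(N,k)\setm E_{k-1}:k<\omega\},\qquad F'(y)=F(y)\setm N.$$
Then $Y'$ is dense in $Y$. Let $B\in\cJ$. If $y\in Y(N,k)\setm E_{k-1}$ and $F'(y)$ meets $B$ then $k>0$ and
$y\in Y(N\cup B,k-1)\setm E_{k-1}$. The latter set is negligible by the choice of $N$, hence (a) holds in $(Y',K,F')$.
Also, if $B$ is thin in $(Y',K,F')$ then $B\setm N$ is thin in $(Y,K,F)$, hence $B\in\cJ$.
Thus we may assume that $(Y,K,F)$ and $\cJ$ satisfy (a) and (b).

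If $B$ is positive then $U(B)$ includes a non-negligible relatively Borel subset of $Y$. Disjoint sets $B$ yield a
point-finite family of such subsets. This family is countable: otherwise infinitely many of its members would have
outer measure above a fixed $\varepsilon>0$, respectively would contain all but meager many points of a fixed non-meager set of the form
$Y\cap Q$ with $Q$ a rational interval, and so they would not be point-finite. Hence $\cJ$ is $\sigma$-saturated.

The rest is Solovay's argument from \cite{So}. Let $\kappa$ be least such that the union of some $\kappa$ members of $\cJ$
is positive. Then $\kappa$ is regular, $\omega<\kappa\le\mathfrak c$, and $\cJ$ is $\kappa$-complete.
Call a function into $\kappa$ admissible if its domain is a positive subset of $K$ and its fibers are in $\cJ$.
Such functions exist. We claim that there is an admissible $\pi$ such that no admissible $\rho$ has
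$\operatorname{dom}\rho\subs\operatorname{dom}\pi$ and $\rho<\pi$ pointwise. Otherwise, for any admissible $\pi$
we could glue together a maximal, hence countable, family of such functions $\rho$ with disjoint domains. This gives an admissible
$\rho<\pi$ defined on almost all of $\operatorname{dom}\pi$. Repeating this $\omega$ times would produce an infinite descending sequence of ordinals.

For this $\pi$ the ideal $I=\{X\subs\kappa:\pi^{-1}[X]\in\cJ\}$ is free, $\kappa$-complete and $\sigma$-saturated.
It is normal, because a regressive function $r$ on an $I$-positive set with all fibers in $I$ would make
$r\circ\pi$ admissible. Finally, replace $F(y)$ by $\pi[F(y)\cap\operatorname{dom}\pi]$. The new $U(X)$ is the
old $U(\pi^{-1}[X])$, so (a) and (b) are preserved.
\end{proof}

\emph{From now on, up to the end of Section 3, we fix an irresolvable system $(Y,\kappa,F)$ with ideal $I$.}
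Our aim is a contradiction. Note that $\omega_1<\kappa\le\mathfrak c$, the first inequality being Ulam's theorem.
By normality and $\sigma$-saturation, a regressive function takes only countably many values outside some member of $I$.

We shall need the Fubini powers of $I$. The ideal $I^0$ on $[\kappa]^0$ has the empty set as its only member. A set
$Z\subs[\kappa]^{N+1}$ is in $I^{N+1}$ iff for $I$-almost all $\alpha$ the section
$$\{s\in[\kappa\setm(\alpha+1)]^N:\{\alpha\}\cup s\in Z\}$$
is in $I^N$. A set $Z\subs[\kappa]^{<\omega}$ is in $I^{<\omega}$ iff $Z\cap[\kappa]^N\in I^N$ for all $N$.

\begin{lemma}\label{lm:pow}
\begin{enumerate}[(i)]
\item The ideals $I^N$ and $I^{<\omega}$ are $\kappa$-complete and $\sigma$-saturated.
\item If $Z\in I^{<\omega}$ then $F^{-1}[Z]$ is negligible.
\item Every family $\mathcal Z$ of subsets of $[\kappa]^{<\omega}$ has a countable subfamily whose union $Z^*$
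satisfies $Z\setm Z^*\in I^{<\omega}$ for all $Z\in\mathcal Z$.
\item Every $\sigma$-ideal on $[\kappa]^{<\omega}$ that includes $I^{<\omega}$ is $\kappa$-complete.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Completeness is clear. For saturation we use induction on $N$. Let $Z_\xi\subs[\kappa]^{N+1}$, $\xi<\omega_1$, be pairwise disjoint.
For each $\alpha$ there is $\gamma(\alpha)<\omega_1$ such that the section of $Z_\xi$ at $\alpha$ is in $I^N$ whenever $\xi\ge\gamma(\alpha)$.
Only countably many fibers of $\gamma$ are positive and $\kappa>\omega_1$, so $\gamma$ is bounded almost everywhere.
Thus $Z_\xi\in I^{N+1}$ for all large $\xi$. The claim for $I^{<\omega}$ follows.

(ii) By induction on $N$, taking diagonal intersections, for each $Z\in I^N$ there is $B\in I$ with
$Z\cap[\kappa\setm B]^N=\emptyset$. Then $F^{-1}[Z]\subs U(B)$, and (a) applies.

(iii) Otherwise we could recursively pick $\omega_1$ many disjoint positive sets.

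(iv) Apply (iii) to the given $\sigma$-ideal and use the $\kappa$-completeness of $I^{<\omega}$.
\end{proof}

Gitik and Shelah proved in \cite{GS} that $\mathcal P(\kappa)/I$ cannot have a countable dense subset.
This is the case $N=1$ of our next result. We follow the pattern of their proof, see also \cite{Fr}.
Let us say that $B\subs\kappa$ \emph{pierces} $T\subs[\kappa]^N$ if $T\cap[\kappa\setm B]^N\in I^N$.

\begin{theorem}\label{tm:pierce}
Let $\cT$ be a countable family, each member of which is an $I^N$-positive subset of $[\kappa]^N$ for some $N<\omega$.
Then there is an $I$-positive set that pierces no member of $\cT$.
\end{theorem}

\begin{proof}
Assume that every positive set pierces some member of $\cT$.

\smallskip

\emph{Step 1. Any fewer than $\kappa$ positive sets can be met by a single countable set.}

For each $T\in\cT$ the $\kappa$-completeness of $I^N$ yields some $t_T\in T$ that meets all those of the given sets which pierce $T$.
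The union of the sets $t_T$ is as required.

\smallskip

\emph{Step 2. There are positive sets $W_\zeta$, $\zeta<\kappa$, such that every positive set includes one of them modulo $I$.}

Let $T\in\cT$, $T\subs[\kappa]^N$. For $s\in[\kappa]^i$ with $i\le N$ let $T_s$ consist of those $s'\in[\kappa]^{N-i}$ that lie above $s$ and
satisfy $s\cup s'\in T$. Call $s$ good if $T_s\notin I^{N-i}$. If $s$ is good and $i<N$ then
$$W_{T,s}=\{\alpha:\alpha\text{ lies above }s\text{ and }s\cup\{\alpha\}\text{ is good}\}$$
is positive. Suppose that $W_{T,s}\setm B$ is positive for all such $s$. Then downward induction on $i$ shows that
$T_s\cap[\kappa\setm B]^{N-i}\notin I^{N-i}$ for every good $s$. Taking $s=\emptyset$ we see that $B$ does not pierce $T$.
So the sets $W_{T,s}$, of which there are at most $\kappa$, are as required.

\smallskip

For $\delta<\kappa$ call a set \emph{$\delta$-open} if it is a countable union of finite intersections of sets $W_\zeta$ with $\zeta<\delta$.
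(The empty intersection is $\kappa$.) Call a set \emph{$\delta$-small} if it is disjoint from the intersection of countably many
$\delta$-open sets whose complements are in $I$. A countable union of $\delta$-small sets is $\delta$-small.

\smallskip

\emph{Step 3. If $\kappa\setm C\in I$ then $C\cap\delta$ is not $\delta$-small for almost all $\delta$.}

This is our first comparison of ranks. Assume that for each $\delta$ in a positive set $\Delta$ we have $\delta$-open sets
$O_{\delta,n}$, $n<\omega$, with complements in $I$, whose intersection misses $C\cap\delta$. The indices $\zeta<\delta$ used in these sets
can be listed by countably many regressive functions of $\delta$. So, after removing a member of $I$ from $\Delta$, there is a countable family
$\mathcal D$ such that every $O_{\delta,n}$ is a union of members of $\mathcal D$. We may assume that $\kappa\in\mathcal D$, and we put
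$O_{\delta,n}=\kappa$ for $\delta\notin\Delta$.

If $\alpha\in C$ and $\alpha<\delta\in\Delta$ then $\alpha\notin O_{\delta,n}$ for some $n$. Hence for each $\alpha\in C$ one of the sets
$B_{\alpha,n}=\{\delta:\alpha\notin O_{\delta,n}\}$ is positive. Consequently there are a positive $C'\subs C$, an $n<\omega$ and a $T\in\cT$, say
$T\subs[\kappa]^N$, such that $B_{\alpha,n}$ pierces $T$ for all $\alpha\in C'$.

For each $t=\{\delta_1<\dots<\delta_N\}\in T$ pick $\alpha_t\in C'\cap O_{\delta_1,n}\cap\dots\cap O_{\delta_N,n}$, and then
$D^t_i\in\mathcal D$ with $\alpha_t\in D^t_i\subs O_{\delta_i,n}$. The sequence $\langle D^t_1,\dots,D^t_N\rangle$ is constant on a
positive set $T'\subs T$. Let $\alpha=\alpha_t$ for some $t\in T'$. Then $\alpha\in O_{\delta,n}$ for every element $\delta$ of every member of $T'$.
This means that $T'\subs[\kappa\setm B_{\alpha,n}]^N$, although $B_{\alpha,n}$ pierces $T$.

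\smallskip

\emph{Step 4. The contradiction.}

As $\kappa$ is regular, there are functions $f_\xi:\kappa\to\kappa$ for $\xi<\kappa^+$, any two of which agree only on a bounded set.
Fix an injection $w:\kappa\to2^\omega$. For $\xi<\kappa^+$, $n<\omega$ and $i<2$, Step 2 and $\sigma$-saturation give a
countable union $O^\xi_{n,i}$ of sets $W_\zeta$ that is equal modulo $I$ to $\{\alpha:w(f_\xi(\alpha))(n)=i\}$.
Choose $C_\xi$ with complement in $I$ on which all these equalities are exact. By Step 3 there is $\delta_\xi<\kappa$ such that
all the sets $O^\xi_{n,i}$ are $\delta_\xi$-open and $C_\xi\cap\delta_\xi$ is not $\delta_\xi$-small. Choose $\gamma_\xi<\kappa$ with
$f_\xi[\delta_\xi]\subs\gamma_\xi$. Passing to $\kappa$ many of the functions and renumbering them, we may assume that
$\delta_\xi=\delta$ and $\gamma_\xi=\gamma$ for all $\xi<\kappa$.

For distinct $\xi,\eta<\kappa$ the set
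$$\bigcup\{O^\xi_{n,i}\cap O^\eta_{n,1-i}:n<\omega,\ i<2\}$$
is $\delta$-open, and its trace on $C_\xi\cap C_\eta$ consists exactly of the points where $f_\xi$ and $f_\eta$ differ.
So its complement is in $I$, and
\begin{equation*}\tag{$*$}
\{\alpha\in C_\xi\cap C_\eta:f_\xi(\alpha)=f_\eta(\alpha)\}\text{ is $\delta$-small.}
\end{equation*}
For $\alpha<\delta$ and $\beta<\gamma$ let $X_{\alpha,\beta}=\{\xi<\kappa:\alpha\in C_\xi,\ f_\xi(\alpha)=\beta\}$.
There are fewer than $\kappa$ such sets. By Step 1, a countable set $R$ meets all the positive ones. Pick $\xi\in\kappa\setm R$ outside all
those that are in $I$. For every $\alpha\in C_\xi\cap\delta$ the set $X_{\alpha,f_\xi(\alpha)}$ contains $\xi$, so it is positive, so it contains some $\eta\in R$.
Therefore $C_\xi\cap\delta$ is covered by countably many sets as in $(*)$. Thus it is $\delta$-small, contrary to the choice of $\delta$.
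\end{proof}

Let $Q$ be a dyadic subinterval of $[0,1]$. Call $Z\subs[\kappa]^{<\omega}$ \emph{$Q$-light} if $Q\cap F^{-1}[Z]$ is meager, in the case of category,
or has outer measure at most $\mu(Q)/2$, in the case of measure.

\begin{corollary}\label{co:light}
There is a set $B\subs\kappa$ that is not thin and has the following property. If $[\kappa\setm B]^{<\omega}$ is $Q$-light for a dyadic interval $Q$ then
$[\kappa]^{<\omega}$ is a countable union of $Q$-light sets.
\end{corollary}

\begin{proof}
For each $Q$ apply Lemma \ref{lm:pow}(iii) to the family of $Q$-light sets, and let $T_Q$ be the complement of the resulting set $Z^*$.
Let $\cT$ consist of those sets $T_Q\cap[\kappa]^N$ that are positive, and take $B$ from Theorem \ref{tm:pierce}. By (b), $B$ is not thin.
If $[\kappa\setm B]^{<\omega}$ is $Q$-light then it meets $T_Q$ in a member of $I^{<\omega}$, so $B$ pierces every $T_Q\cap[\kappa]^N$.
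Hence none of these is in $\cT$, that is, $T_Q\in I^{<\omega}$. By Lemma \ref{lm:pow}(ii), $T_Q$ is then $Q$-light as well.
\end{proof}

This already proves Theorem \ref{tm:key} for category. Indeed, as $B$ is not thin, there is a dyadic interval $Q$ such that $Y\cap Q$ is not meager
but $Q\cap F^{-1}\big[[\kappa\setm B]^{<\omega}\big]=Q\cap Y\setm U(B)$ is. By Corollary \ref{co:light} the set $Y\cap Q$ is meager after all, a contradiction.

\section{The case of measure}

In this section negligible means null. Here Corollary \ref{co:light} is not contradictory by itself, but it has the following consequence.

\begin{lemma}\label{lm:ed}
For any $H\subs\omega^\omega$ with $|H|<\kappa$ there is $z\in\omega^\omega$ that agrees with each $h\in H$ at only finitely many places.
\end{lemma}

\begin{proof}
Take $B$ from Corollary \ref{co:light}, and a Borel set $E\subs\hull Y$ of positive measure with $E\cap Y\subs U(B)$.
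If $\mu(E\cap Q)\ge\mu(Q)/2$ then $[\kappa\setm B]^{<\omega}$ is $Q$-light, hence $[\kappa]^{<\omega}$ is a countable union of $Q$-light sets.
For $Z\subs[\kappa]^{<\omega}$ put $\varphi(Z)=\mu^*(E\cap F^{-1}[Z])$.

We claim that every $Z$ is a countable union of sets $Z'$ with $\varphi(Z')\le\frac34\varphi(Z)$. We may assume that $\varphi(Z)>0$.
Let $E'\subs E$ be a hull of $E\cap F^{-1}[Z]$. By the Lebesgue density theorem there are non-overlapping dyadic intervals $Q_1,\dots,Q_r$ with
$\mu(E'\cap Q_i)\ge\frac34\mu(Q_i)$ that cover all of $E'$ except for a set of measure at most $\mu(E')/12$.
Now $Z$ is a countable union of sets $Z'$ that are $Q_i$-light for every $i$, and these satisfy
$$\varphi(Z')\le\frac12\sum_i\mu(Q_i)+\frac1{12}\mu(E')\le\Big(\frac23+\frac1{12}\Big)\mu(E')=\frac34\varphi(Z).$$

Iterating the claim we get, for each $n$, a partition $\{Z_{n,i}:i<\omega\}$ of $[\kappa]^{<\omega}$ with $\varphi(Z_{n,i})\le2^{-n}$.
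For $t\in[\kappa]^{<\omega}$ let $z_t(n)=i$ if $t\in Z_{n,i}$. For every $h\in\omega^\omega$, the set of those $t$ for which $z_t$ agrees with $h$ infinitely often
has $\varphi$-value $0$ by the Borel--Cantelli argument. The sets of $\varphi$-value $0$ form a proper $\sigma$-ideal, which is $\kappa$-complete
by parts (ii) and (iv) of Lemma \ref{lm:pow}. So some $z_t$ is as required.
\end{proof}

The next lemma is a version, for arbitrary sets of reals, of the approximate splitting theorem of \cite{FT}.
Its proof begins with our second comparison of ranks, an argument that goes back to Sierpi\'nski.

\begin{lemma}\label{lm:split}
Let finitely many pairs $(S,g)$ be given, where $S\subs[0,1]$, $g:S\to\kappa$ and $g^{-1}[\alpha]$ is null for every $\alpha<\kappa$.
Then for any $0<r<\omega$ and $\varepsilon>0$ there is $c:\kappa\to r$ such that for each of the pairs and each $v<r$ we have
$$\mu^*\{y\in S:c(g(y))=v\}>\mu^*(S)-\varepsilon.$$
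\end{lemma}

\begin{proof}
Fix one of the pairs. We first show that for every non-null $S'\subs S$ some set $S'\cap g^{-1}[A]$ is not measurable
for the subspace measure $\nu$ of $S'$. Assume otherwise. For $\alpha<\kappa$ pick an open $G_\alpha\supset g^{-1}[\alpha]$ with
$\mu(G_\alpha)<\nu(S')/2$. The set
$$R=\{\langle x,y\rangle\in S'\times S':x\in G_{g(y)}\}$$
is the union of the rectangles $(S'\cap Q)\times\{y\in S':Q\subs G_{g(y)}\}$ over the rational open intervals $Q$, so it is $\nu\times\nu$-measurable.
For fixed $y$ its section has measure less than $\nu(S')/2$. For fixed $x$ its section contains every $y$ with $g(y)>g(x)$, so it has full measure.
This contradicts Fubini's theorem.

Write $e(A)$ for a hull of $g^{-1}[A]$. It follows that for any $A\subs\kappa$ countably many of the sets $e(A')\cap e(A\setm A')$ with $A'\subs A$
cover almost all of $e(A)$. Indeed, otherwise some Borel $E\subs e(A)$ of positive measure would meet each of them in a null set, and
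$S'=E\cap g^{-1}[A]$ would violate the previous paragraph. Hence finitely many of these sets cover $e(A)$ up to a set of arbitrarily small measure.

For a finite partition $\mathcal P$ of $\kappa$ and $p\in\hull S$ let $n_{\mathcal P}(p)$ be the number of $A\in\mathcal P$ with $p\in e(A)$.
Refining $\mathcal P$ does not decrease this number, apart from a null set of points $p$. By the above, a suitable refinement at least doubles it outside a set of arbitrarily small measure.
So for any $M<\omega$ and $\eta>0$ there is one finite partition $\mathcal P$ such that, for each of the given pairs,
$n_{\mathcal P}\ge M$ holds on $\hull S$ outside a set of measure $\eta$.

Color the members of $\mathcal P$ independently and uniformly at random with $r$ colors, and let $c$ be the induced coloring of $\kappa$.
For each pair and each $v<r$, the expected value of $\mu\big(\hull S\setm e(c^{-1}\{v\})\big)$ is at most $\eta+(1-1/r)^M$.
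If $\eta$ is small and $M$ is large then the sum of all these expectations is below $\varepsilon$, so some coloring is as required.
\end{proof}

We use this to attach to the elements of $\kappa$ reals that behave like Cohen reals.

\begin{lemma}\label{lm:cohen}
There are $c_\alpha\in\omega^\omega$ for $\alpha<\kappa$ with the following property. For every $v<\omega$ and every sequence
$\langle P_k:k<\omega\rangle$ of disjoint non-empty finite subsets of $\omega$, almost every $\alpha$ is such that
$c_\alpha$ is constantly $v$ on $P_k$ for infinitely many $k$.
\end{lemma}

\begin{proof}
Let $Y_N=\{y\in Y:|F(y)|=N\}$, and for $y\in Y_N$ let $g_1(y)<\dots<g_N(y)$ list $F(y)$.
We define the values $c_\alpha(m)\le m$ by recursion on $m$. At stage $m$, split each $Y_N$ with $1\le N\le m$ into finitely many
pieces according to the values $c_{g_i(y)}(l)$ for $i\le N$ and $l<m$. By (a), Lemma \ref{lm:split} applies to the restrictions of the functions $g_i$ to these pieces.
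Using it with $r=m+1$ and with $\varepsilon$ equal to $2^{-m}$ divided by the number of pieces, we get the values $c_\alpha(m)$ so that
\begin{equation*}\tag{$**$}
\mu^*\{y\in S:c_{g_i(y)}(m)=v\}\ge\mu^*(S)-2^{-m}
\end{equation*}
whenever $1\le i\le N\le m$, $v\le m$ and $S$ is a union of pieces of $Y_N$. (At stage $0$ we just put $c_\alpha(0)=0$.)

Let $v$ and $\langle P_k:k<\omega\rangle$ be given, and let $B$ be the set of those $\alpha$ for which $c_\alpha$ is constantly $v$ on no $P_k$.
It suffices to show that $B\in I$, because this can then be applied to all tails of the sequence.
Fix $N\ge1$ and $m_0\ge\max\{N,v\}$, and choose distinct $k_1,\dots,k_N$ with $\min P_{k_i}\ge m_0$. Put
$$S=\{y\in Y_N:c_{g_i(y)}(m)=v\text{ for all }i\le N\text{ and }m\in P_{k_i}\}.$$
Imposing these conditions one at a time, in the increasing order of $m$, we see from $(**)$ that $\mu^*(S)\ge\mu^*(Y_N)-2^{1-m_0}$.
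Since $S\cap U(B)=\emptyset$ and $m_0$ can be arbitrarily large, $Y_N\setm U(B)$ is dense in $Y_N$. For $N=0$ this is trivial.
So $B$ is thin, and $B\in I$ by (b).
\end{proof}

\begin{lemma}\label{lm:guess}
For every $x:\kappa\to\omega$, the outer measure of
$$S_m=\{y\in Y:c_\alpha(m)=x(\alpha)\text{ for all }\alpha\in F(y)\}$$
tends to $\mu^*(Y)$ as $m\to\infty$.
\end{lemma}

\begin{proof}
We first observe that for any sequence $\langle P_k:k<\omega\rangle$ as in Lemma \ref{lm:cohen}, $I^N$-almost every $t\in[\kappa]^N$
satisfies the following for infinitely many $k$:
\begin{equation*}\tag{$\dagger$}
c_\alpha(m)=x(\alpha)\text{ for all }\alpha\in t\text{ and }m\in P_k.
\end{equation*}
For $N=0$ this is trivial. For $N=1$ it follows from Lemma \ref{lm:cohen}, since $x$ takes only countably many values.
To pass from $N$ to $N+1$, fix a typical least element $\alpha$ of $t$ and apply the inductive hypothesis to the
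subsequence of those $P_k$ that work for $\{\alpha\}$.

Now put $E_m=\hull Y\setm\hull{S_m}$ and assume that $\mu(E_m)$ does not tend to $0$. Then $E=\limsup_mE_m$ has positive measure.
Choose consecutive finite intervals $P_k\subs\omega$ such that
$$\mu\Big(E\setm\bigcup\{E_m:m\in P_k\}\Big)<2^{-k-2}\mu(E).$$
The set $E'=E\cap\bigcap_k\bigcup\{E_m:m\in P_k\}$ is a Borel subset of $\hull Y$ of positive measure, so $E'\cap Y$ is not null.
But for $y\in E'\cap Y$ the set $t=F(y)$ satisfies $(\dagger)$ for no $k$. By our observation and Lemma \ref{lm:pow}(ii), such points $y$ form a null set.
This is a contradiction.
\end{proof}

The third comparison of ranks completes the argument. It adapts the observation of Cicho\'n and Pawlikowski \cite{CP} that composing a Cohen real
with the members of an unbounded family destroys eventually different reals. The closest earlier result of this kind is the theorem of
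\cite{KS} that forcing with a $\sigma$-ideal cannot be the product of Cohen and random forcing.

\begin{proof}[Proof of Theorem \ref{tm:key} for measure]
For $\xi<\kappa$ let $u_\xi(n)$ be the least $m\ge n$ with $c_\xi(m)\ne0$, and let $u_\xi(n)=0$ if there is none.
These functions form an unbounded family. Indeed, given $h\in\omega^\omega$, choose disjoint finite intervals $P_k$ with $\max P_k\ge h(\min P_k)$.
By Lemma \ref{lm:cohen}, some $c_\xi$ is constantly $0$ on infinitely many $P_k$ and constantly $1$ on infinitely many others.
Then $u_\xi(n)>h(n)$ for infinitely many $n$.

By Lemma \ref{lm:ed}, for each $\alpha<\kappa$ there is $x_\alpha\in\omega^\omega$ that agrees at only finitely many places with
each function $c_\alpha\circ u_\xi$, $\xi<\alpha$. Put
$$S_{n,m}=\{y\in Y:c_\alpha(m)=x_\alpha(n)\text{ for all }\alpha\in F(y)\}.$$
By Lemma \ref{lm:guess} there is $h\in\omega^\omega$ such that $\mu^*(S_{n,m})>\mu^*(Y)-2^{-n}$ whenever $m>h(n)$.
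Fix $\xi$ with $u_\xi(n)>h(n)$ for infinitely many $n$, and for $l<\omega$ let
$$B_l=\{\alpha<\kappa:x_\alpha(n)\ne c_\alpha(u_\xi(n))\text{ for all }n\ge l\}.$$
Since $U(B_l)$ is disjoint from $S_{n,u_\xi(n)}$ for all $n\ge l$, each $B_l$ is thin. So $B_l\in I$ by (b).
On the other hand, the union of the sets $B_l$ contains every $\alpha>\xi$. This contradiction shows that there is no irresolvable system,
and Lemma \ref{lm:red} finishes the proof.
\end{proof}

\section{On $\omega$-resolvability of point-finite families}

It remains to enlarge the thin sets given by Theorem \ref{tm:key}. In the next two lemmas $(Y,K,F)$ is a system in which
$U(\{\alpha\})$ is negligible for every $\alpha\in K$.

\begin{lemma}\label{lm:meas}
In the case of measure, for every $\varepsilon>0$ there is a thin set $B$ with $\mu^*(Y(B,0))>\mu^*(Y)-\varepsilon$.
\end{lemma}

\begin{proof}
Put $\Phi(B)=\sum_k2^{-k}\mu^*(Y(B,k))$. As the sets $F(y)$ are finite, both $\Phi$ and each $\mu^*(Y(\cdot,k))$ are continuous along increasing sequences.
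Starting with $B_0=\emptyset$, choose an increasing sequence of thin sets $B_n$ such that
$\Phi(B)<\Phi(B_{n+1})+2^{-n}$ for every thin $B\supset B_n$. Let $B_\omega$ be their union.
It suffices to prove that $\mu^*(Y(B_\omega,0))=\mu^*(Y)$, for then some $B_n$ is as required.

If this fails then for some $k\ge1$ the set $S$ of those points of $Y(B_\omega,k)$ that lie outside a hull of $Y(B_\omega,k-1)$ is not null. Then
$$\cJ=\{B\subs K:S\cap U(B\setm B_\omega)\text{ is null}\}$$
is a free $\sigma$-ideal on $K$. Place affine copies of the sets $Y\setm U(B_n)$, $n<\omega$, into disjoint subintervals of $[0,1]$, carrying $F$ along,
and apply Theorem \ref{tm:key} to the resulting system. We get $B\notin\cJ$ such that $Y\setm U(B_n\cup B)$ is dense in $Y\setm U(B_n)$ for every $n$.
So each $B_n\cup B$ is thin, and therefore
$$\Phi(B_\omega\cup B)=\lim_n\Phi(B_n\cup B)\le\Phi(B_\omega).$$
But $Y(B_\omega\cup B,k-1)$ includes the non-null set $S\cap U(B\setm B_\omega)$, which lies outside a hull of $Y(B_\omega,k-1)$.
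Hence $\Phi(B_\omega\cup B)>\Phi(B_\omega)$, a contradiction.
\end{proof}

\begin{lemma}\label{lm:cat}
In the case of category, if $Q$ is an interval and $Y\cap Q$ is not meager then there is a thin set $B$ such that $Y(B,0)\cap Q$ is not meager.
\end{lemma}

\begin{proof}
Let $k$ be least such that $Y(B,k)\cap Q$ is not meager for some thin $B$, and fix such a $B$. Assume that $k\ge1$. Then
$S=Q\cap Y(B,k)\setm Y(B,k-1)$ is not meager, so those $B'\subs K$ for which $S\cap U(B'\setm B)$ is meager form a free $\sigma$-ideal.
Theorem \ref{tm:key}, applied to $Y\setm U(B)$, gives a positive $B'$ such that $B\cup B'$ is thin.
But then $Y(B\cup B',k-1)\cap Q$ is not meager, contrary to the choice of $k$.
\end{proof}

We can now state and prove our main result.

\begin{theorem}\label{tm:main}
Let $\cA$ be a point-finite family of negligible subsets of $\mathbb R$, and let $Y=\bigcup\cA$.
Then there is a partition $\cA=\bigcup\{\cA_j:j<\omega\}$ such that for every $j$ the set
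$Y\setm\bigcup(\cA\setm\cA_j)$ meets every non-negligible set of the form $E\cap Y$ with $E$ Borel.
\end{theorem}

\begin{proof}
Using a diffeomorphism of $\mathbb R$ onto $(0,1)$ we may assume that $Y\subs[0,1]$. We may also assume that $\emptyset\notin\cA$ and that $Y$ is not negligible.
With $F(y)=\{A\in\cA:y\in A\}$ we get a system $(Y,\cA,F)$.
Fix $s:\omega\to\omega$ taking each value infinitely often. In the case of category fix also dyadic intervals $Q_n$ with $Y\cap Q_n$ non-meager so that,
for every $j$, each interval of this kind occurs as $Q_n$ for some $n$ with $s(n)=j$.

We recursively define sets $Y_n$ dense in $Y$ and sets $B_n\subs\cA$, starting with $Y_0=Y$.
Apply Lemma \ref{lm:meas} or Lemma \ref{lm:cat} to $Y_n$ to get $B_n$ such that $Y_{n+1}=Y_n\setm U(B_n)$ is dense in $Y_n$ and the set
$$S_n=\{y\in Y_n:F(y)\subs B_n\}$$
has outer measure greater than $\mu^*(Y)-2^{-n}$, respectively is non-meager in $Q_n$. For $y\in Y_n$ the set $F(y)$ is disjoint from all earlier $B_m$,
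so we may take the sets $B_n$ to be pairwise disjoint.

Let $\cA_j=\bigcup\{B_n:s(n)=j\}$, and add the members of $\cA$ not yet used to $\cA_0$. Then $\bigcup\{S_n:s(n)=j\}$ is dense in $Y$ and
disjoint from $\bigcup(\cA\setm\cA_j)$.
\end{proof}

The set $Y\setm\bigcup(\cA\setm\cA_j)$ is included in $\bigcup\cA_j$ and is disjoint from $\bigcup\cA_i$ for $i\ne j$.
So we obtain the answers to (Q1) and (Q2).

\begin{corollary}\label{co:main}
\begin{enumerate}[(i)]
\item Every partition of a set $Y\subs[0,1]$ into null sets splits into infinitely many subfamilies whose unions all have the same outer measure as $Y$.
If $Y=[0,1]$ then each of these unions has inner measure $0$ and outer measure $1$.

\smallskip

\item Every point-finite cover of $\mathbb R$ by null sets, or by meager sets, splits into infinitely many subfamilies with completely non-measurable unions.
\end{enumerate}
\end{corollary}

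The transversal theorem of \cite{KS} is a special case of (i). Indeed, write a set $X\subs[0,1]$ that is partitioned into countable classes as a disjoint union of
partial transversals $X_n$, $n<\omega$, and apply (i) to disjointly placed affine copies of the sets $X_n$, partitioned by the classes.
We get disjoint families $\cA_n$ of classes such that $X_n\cap\bigcup\cA_n$ is dense in $X_n$. The union of these sets is dense in $X$ and extends to a transversal.

The number $\omega$ in Theorem \ref{tm:main} cannot be increased in ZFC, even for partitions into singletons, unless measurable cardinals are inconsistent.
Modulo a measurable cardinal, there may be a non-meager set, by Komj\'ath \cite{Ko}, or a non-null set, by Shelah \cite{Sh},
that does not split into uncountably many sets of the same kind.

Lemma \ref{lm:red} and Theorem \ref{tm:pierce} use very little about the ideal of negligible sets, while Section 3 depends on Fubini's theorem and on the density theorem.
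So we are left with the following question.

\begin{problem}
Does Theorem \ref{tm:main} hold in ZFC for every ccc $\sigma$-ideal on $\mathbb R$ that has a Borel base and contains the singletons?
\end{problem}

\end{document}
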